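# Presymplectic AKSZ Models for Higher Spin Gravities in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula, exact in the zero-form field, for the presymplectic AKSZ action of a formal Higher Spin Gravity. Its input is a cyclic cocycle of the deformed higher spin algebra. For the Type-A theory we construct this cocycle in every even dimension $d\ge4$. On $AdS_d$ the leading term of the resulting presymplectic structure is the canonical one for every spin $s\ge1$. In odd dimensions $d\ge5$ we prove that no single-trace presymplectic structure starting at first order in the zero-form has this property. The action conjectured by Sharapov and Skvortsov for arbitrary $d\ge4$ therefore exists precisely when $d$ is even.

## 1 Introduction

Formal Higher Spin Gravities (HSGRA) are systems of equations for a one-form $\omega$ and a zero-form $C$ with values in a higher spin algebra [2, 3]. All their vertices are fixed by a one-parameter deformation of that algebra [4, 5]. The equations are not Lagrangian. A compatible presymplectic structure nevertheless gives a weak action of AKSZ type [6], which is stationary on all solutions, and a Poisson bracket of observables.

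Sharapov and Skvortsov [1] proved that such an action exists in four dimensions and computed its first two orders in $C$. For the Type-A theory in arbitrary dimension they proposed an action of the form

$$S=\int \mathrm{tr}\,\big[\mathcal V(\omega,\dots,\omega,C)\star(\mathrm d\omega-\omega\star\omega)\big]+O(C^2),\tag{1.1}$$

whose presymplectic form should reduce on $AdS_d$ to the canonical one for each spin. The proposal rests on a Hochschild $(d-2)$-cocycle anticipated in [7]. Its construction, and a compact all-order form of the action, were left open.

Later work has given actions for conformal HSGRA [8] and AKSZ-type formulations of self-dual higher spin theories [9, 10]. Actions of another kind, based on flat superconnections with an independent two-form, appear in [11, 12]. To our knowledge none of these settles the problems above.

Our results are the following.

- For any deformed algebra with a cyclic cocycle of even degree $d-2$, the presymplectic AKSZ action is given to all orders by a residue formula (Theorem 3.1). In $d=4$ this completes the expansion of [1] for all values of the couplings.
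- For even $d\ge4$ the Type-A algebra has a suitable cocycle. The action has the form (1.1), its presymplectic structure is non-trivial, and each spin $s\ge1$ enters the free limit with a non-zero coefficient (Theorem 4.2(a)).
- For odd $d\ge5$ no single-trace action of the form (1.1) has the canonical free limit, whatever the interaction vertices (Theorem 4.2(b)).

The method uses Quillen's superconnections [13] and Connes' closed graded traces [14]. Superconnections entered HSGRA in [11, 12]; ours is a composite of $\omega$ and $C$. The cocycle is built from that of Feigin, Felder and Shoikhet [15], which was also the main tool of [8].

Section 2 puts the field equations in closed form, Section 3 constructs the action, and Section 4 treats the Type-A theory. Two appendices contain the cohomological computations. We work over $\mathbb C$.

## 2 Formal higher spin gravities

Let $A$ be a unital associative algebra with product $\star$, and let $\mathcal A=A[[u]]$ be a deformation of it,

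$$a*b=a\star b+\sum_{m>0}u^m\phi_m(a,b).$$

Chan–Paton factors are included by passing to $N\times N$ matrices, with matrix traces implied. The target space has $A$-valued coordinates $w=(\omega,C)$ of grades $1$ and $0$. Functions on it are formal power series in $C$.

Put $T=u-C$, and let $I$ be the left ideal of $\mathcal A$-valued functions of the form $f*T$. Every $\mathcal A$-valued function has a unique decomposition

$$f=\rho(f)+q(f)*T,\qquad \rho(f)\ \text{independent of } u.\tag{2.1}$$

For existence, write $f=f|_{u=0}+f'*T+f'*C$, where $uf'=f-f|_{u=0}$, and repeat with $f'*C$. For uniqueness, suppose that $q*T$ is independent of $u$. Then so is $u$ times the lowest term of $q$ in $C$, whence $q=0$.

Define an odd vector field by

$$Q\omega=\rho(\omega*\omega),\qquad QC=\rho(\omega*C-C*\omega).\tag{2.2}$$

Equivalently,

$$R:=Q\omega-\omega*\omega\in I,\qquad QT+T*\omega\in I.\tag{2.3}$$

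**Proposition 2.1.** *One has $Q^2=0$, and $\mathrm dw=Qw$ are the equations of formal HSGRA of [4].*

*Proof.* Let $\nabla f=Qf+(-1)^{|f|}f*\omega$. The second condition in (2.3) gives $\nabla I\subset I$, and direct expansion gives $\nabla^2f=Q^2f+f*R$. Both $\nabla\omega=R$ and $\nabla T$ lie in $I$. Hence $Q^2\omega$ and $Q^2C$ lie in $I$. They do not depend on $u$, so they vanish.

To identify the vertices, divide by $u-v-tC$ instead of $T$. Differentiating (2.1) gives $\partial_v\rho(f)=\rho(q)$ and $\partial_t\rho(f)=\rho(q*C)$. Since $C$ commutes with the divisor,

$$\partial_t\rho(f)=\rho\big(\partial_v\rho(f)*C\big),\qquad \rho(f)|_{t=0}=f|_{u=v}.$$

For $f=\omega*\omega$ and $f=[\omega,C]_*$ this is the evolution equation that defines the vertices in [4, Eq. (2.21)]. ∎

For example,

$$Q\omega=\omega\star\omega+\phi_1(\omega,\omega)\star C+\phi_2(\omega,\omega)\star C\star C+\phi_1(\phi_1(\omega,\omega),C)\star C+\dots$$

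We write $Q_0$ for the free part: $Q_0\omega=\omega\star\omega$ and $Q_0C=[\omega,C]_\star$.

## 3 Presymplectic AKSZ model to all orders

**Conventions.** Let $\delta$ be the exterior differential of the target space. We use the total degree, $|\delta w|=|w|+1$, and extend $Q$ to forms by $Q\delta=-\delta Q$. Orders in $C$ count both $C$ and $\delta C$.

Suppose that a one-form $\Theta=\delta w^A\Theta_A$ and a function $V$, both of total degree $d$, satisfy

$$Q\Theta+\delta V=0.\tag{3.1}$$

Then $\Omega=\delta\Theta$ is a $Q$-invariant presymplectic form of grade $d-1$. Cartan's formula $Q=i_Q\delta-\delta i_Q$ gives $i_Q\Omega=\delta\mathcal H$ with $\mathcal H=i_Q\Theta-V$. The presymplectic AKSZ Lagrangian [1, 6] is thus

$$\mathcal L=\mathrm dw^A\,\Theta_A-\mathcal H=(\mathrm dw^A-Q^A)\,\Theta_A+V.\tag{3.2}$$

Its Euler–Lagrange equations are $\Omega_{AB}(\mathrm dw^B-Q^B)=0$. Adding a $Q$-exact form to $\Theta$ preserves (3.1) and gives an equivalent presymplectic structure.

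**The trace.** Let $n=d-2$ be even, and let $\psi$ be a $\mathbb C[[u]]$-linear cyclic $n$-cocycle on $\mathcal A$. Consider the universal differential algebra of $\mathcal A$ over $\mathbb C[[u]]$, with differential $\partial$. Scalars are multiples of an adjoined unit killed by $\partial$, so $\psi$ need not be normalized. By [14], the formula

$$\tau(a_0\,\partial a_1\cdots\partial a_n)=\psi(a_0,\dots,a_n),$$

extended by zero to other degrees, defines a graded trace with $\tau\circ\partial=0$. We abbreviate $\tau(a(\partial\omega)^n)$ to $\psi(a,\omega,\dots,\omega)$. The subscript $0$ on $\tau$ or $\psi$ denotes the value at $u=0$.

Adjoin constants $\xi,\bar\xi$ of degrees $1,-1$, which graded-commute with everything else and obey

$$\xi^2=\bar\xi^2=0,\qquad \xi\bar\xi+\bar\xi\xi=1.$$

The projectors $\Pi=\xi\bar\xi$ and $\bar\Pi=\bar\xi\xi$ have supertraces $-1$ and $1$, while $\xi$ and $\bar\xi$ have supertrace zero. Put

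$$\langle Z\rangle=\operatorname{Res}_{u=0}\tau(\operatorname{str}Z),\qquad \Delta=\delta+\partial .$$

The bracket is an even graded trace, with $Q\langle Z\rangle=\langle QZ\rangle$ and $\delta\langle Z\rangle=\langle\Delta Z\rangle$. In the rest of this section unmarked products are $*$-products.

**The action.** For $0\le t\le1$ let $T_t=u-tC$. Its inverse is $\sum_{m\ge0}t^mC^m u^{-m-1}$, so only poles of finite order occur at each order in $C$. Define

$$\mathbb A_t=\bar\Pi\,\omega+\Pi\,(QT_t+T_t\,\omega)\,T_t^{-1}+\xi\,T_t+\bar\xi\,R\,T_t^{-1},\qquad F_t=\Delta\mathbb A_t.\tag{3.3}$$

Conditions (2.3) say exactly that $\mathbb A_1$ has no pole in $u$.

**Theorem 3.1.** *The one-form and the function*

$$\boxed{\;\Theta=-\int_0^1\!dt\,\big\langle \Pi\,C\,T_t^{-1}F_t^{\,n+1}\big\rangle,\qquad V=-\frac1{n+2}\sum_{j=0}^n\int_0^1\!dt\,\big\langle \mathbb A_tF_t^{\,j}\,\dot{\mathbb A}_tF_t^{\,n-j}\big\rangle\;}\tag{3.4}$$

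*have total degree $d$ and satisfy (3.1). Moreover $V=O(C^2)$ and, up to a $Q$-exact form,*

$$\Theta=(n+1)\,\psi_0(C\star\delta\omega,\omega,\dots,\omega)+O(C^2).\tag{3.5}$$

*Proof.* The trace $\tau$ requires exactly $n$ factors $\partial$. This leaves one $\delta$ in $\Theta$ and none in $V$, and both have total degree $n+2$.

*Flatness.* From $Q^2=0$ we get $QR=[\omega,R]$. Therefore $\mathbb B=\omega+\xi+\bar\xi R$ obeys

$$\mathbb B^2=\omega^2+R-\bar\xi\,[\omega,R]=Q\mathbb B .$$

With $g_t=\bar\Pi+\Pi T_t$ we have $\mathbb A_t=Qg_t\,g_t^{-1}+g_t\mathbb Bg_t^{-1}$, so $Q\mathbb A_t=\mathbb A_t^2$. Put $D=Q-[\mathbb A_t,\cdot\,]$. Applying $\Delta$ to the flatness condition and $\partial_t$ to the gauge transformation gives

$$DF_t=0,\qquad \dot{\mathbb A}_t=D\gamma_t,\qquad \gamma_t:=\dot g_tg_t^{-1}=-\Pi\,C\,T_t^{-1}.$$

Since $\Theta=\int_0^1dt\,\langle\gamma_tF_t^{n+1}\rangle$, it follows that

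$$Q\Theta=\int_0^1dt\,\langle\dot{\mathbb A}_tF_t^{n+1}\rangle.\tag{3.6}$$

*Transgression.* Using $\Delta F=0$ and cyclicity, we find

$$\delta\sum_{j=0}^n\langle\mathbb AF^j\dot{\mathbb A}F^{n-j}\rangle=(n+1)\langle\dot{\mathbb A}F^{n+1}\rangle-\langle\mathbb A\,\partial_t(F^{n+1})\rangle=(n+2)\langle\dot{\mathbb A}F^{n+1}\rangle-\partial_t\langle\mathbb AF^{n+1}\rangle.$$

The residue $\langle\mathbb AF^{n+1}\rangle$ vanishes at $t=1$ because $\mathbb A_1$ is regular in $u$. It vanishes at $t=0$ because $\mathbb A_0$ is conjugate to the regular $\mathbb B$ by the constant $\bar\Pi+u\Pi$. Integrating over $t$ and comparing with (3.6) proves (3.1).

*Leading order.* At order zero in $C$ we have $F_t=\Delta\omega+\bar\xi(\cdots)$, and the $\bar\xi$-term drops out of the supertrace. The first-order part of $\Theta$ is therefore

$$\Theta_1=\sum_{j=0}^n\tau_0\big(C\,(\partial\omega)^j\,\delta\omega\,(\partial\omega)^{n-j}\big).$$

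The derivation $D_0=Q_0-[\omega,\cdot\,]_\star$ annihilates $C$, $\partial\omega$ and $\delta\omega$, and $D_0(\partial\delta\omega)=-[\partial\omega,\delta\omega]$. So the $n+1$ summands are $Q_0$-closed and differ by $Q_0$-exact terms, which gives (3.5). Finally, $V=O(C)$ because $\dot{\mathbb A}_t=O(C)$. Its linear part obeys $\delta V_1=-Q_0\Theta_1=0$, so $V_1=0$. ∎

By (3.2) and (3.5), the action is of the form (1.1).

**Four dimensions.** Let $A$ be the extended higher spin algebra of [1], deformed with any parameters $(\nu u,\bar\nu u)$. It has $HC^1(A)=HC^3(A)=0$ [1, App. B]. The first equality implies that each class in $HH^2(A,A^*)$ has a cyclic representative $\psi_0$. The second removes all obstructions to extending $\psi_0$, order by order in $u$, to a cyclic cocycle on $\mathcal A$. Thus (3.4) extends to all orders the leading term found in [1], for every value of the couplings $\mu,\nu$ used there.

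## 4 The Type-A theory

**The algebra.** We use the deformed-oscillator realization of [3, 5]. Let $\mathcal W$ be generated over $\mathbb C[[u]]$ by the Weyl algebra of $x^a,\partial_a$, where $a=0,\dots,d-1$, and by elements $z,p,k$ that commute with it and obey

$$[p,z]=1+uk,\qquad \{k,z\}=\{k,p\}=0,\qquad k^2=1 .$$

The elements

$$S_+=x^2+z^2,\qquad S_-=\Box+p^2,\qquad S_0=x^a\partial_a+\tfrac d2+\tfrac12\{z,p\}$$

span $\mathfrak s\simeq sp(2)$. The deformed Type-A algebra is $\mathcal A=\mathcal W^{\mathfrak s}/(\mathfrak s\mathcal W)^{\mathfrak s}$. It is a flat deformation of $A=\mathfrak{hs}\oplus\mathfrak{hs}\,k$, where $\mathfrak{hs}$ is the higher spin algebra of $AdS_d$. It is generated by $k$ and

$$L_{ab}=x_a\partial_b-x_b\partial_a,\qquad P_a=x_ap-z\partial_a,\qquad [P_a,P_b]_*=-(1+uk)L_{ab}.\tag{4.1}$$

At $u=0$, $L$ and $P$ span $\mathfrak g=so(d+1)$, and the $L$'s span the Lorentz algebra $\mathfrak l=so(d)$. Conjugation by $k$ is the automorphism $\pi$ given by $-1\in O(d)$.

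Fix an identification $\mathcal A\simeq A[[u]]$ in which $L$, $P$ and $Lk$ are constant, and which commutes with $O(d)$ and with the automorphism $(k,u)\mapsto(-k,-u)$. The last symmetry makes the physical sector

$$\omega\in\mathfrak{hs},\qquad C\in M:=\mathfrak{hs}\,k$$

a $Q$-submanifold. We restrict to it from now on.

We need the following standard facts, valid for $d\ge4$ [16, 17, 18]. Write $[l,m]$ for the traceless two-row $O(d)$-tensors.

1. Under the commutator action of $\mathfrak g$, $\mathfrak{hs}=\bigoplus_{s\ge1}K_s$ and $M=\bigoplus_{s\ge0}M_s$. The Lorentz contents are $K_s=\bigoplus_{m\le s-1}[s-1,m]$ and $M_s=\bigoplus_{j\ge0}[s+j,s]$.
2. The quadratic Casimir of $\mathfrak g$ equals $2(s-1)(s+d-3)$ on $K_s$ and on $M_s$.
3. The $K_s$ are irreducible, with highest weight $(s-1,s-1,0,\dots)$. The trace $\mathrm{tr}$ on $\mathfrak{hs}$ gives an invariant form $\mathrm{tr}(a\star b)$ that is non-degenerate on each $K_s$.

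**Free limit.** Take $N=1$. We restrict a form to $AdS_d$ by setting

$$\omega=\omega_0=\varpi+h^aP_a,\qquad \varpi\in\mathfrak l,\qquad C=0,$$

while keeping $\delta\omega$ and $\delta C$ arbitrary. Then $Q_0$ becomes the Chevalley–Eilenberg differential of $\mathfrak g$. The canonical presymplectic form of spin $s\ge1$ [1, Sec. 8] is

$$\Omega_s=\epsilon_{v_1\cdots v_{d-2}ab}\,h^{v_1}\cdots h^{v_{d-2}}\;\delta C^{a\,c(s-1),\,b\,e(s-1)}\;\delta\omega_{c(s-1),\,e(s-1)}.\tag{4.2}$$

Fix the reflection $r:x^1\mapsto-x^1$. We call a cochain *odd* if it changes sign under $r$. The next lemma is proved in Appendix A.

**Lemma 4.1.** *Let $d\ge4$. The $\Omega_s$ are cocycles, and each odd class in $H^{d-2}(\mathfrak g,(M\otimes\mathfrak{hs})^*)$ has a unique expansion $\sum_{s\ge1}c_s[\Omega_s]$. Every odd $\mathfrak l$-basic cochain on $M_s\otimes K_s$ is a multiple of $\Omega_s$.*

Let $\Omega=O(C)$ be a $Q$-invariant two-form of grade $d-1$. The $\delta C\,\delta\omega$ part of its restriction to $AdS_d$ is a cocycle, and the odd part of its class defines numbers $c_s(\Omega)$. The conjecture of [1] requires these to be non-zero.

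As in [1], the theory is considered for matrices of every size. A form is *single-trace* if it is a sum of multilinear functionals on the algebra, independent of $N$, each multiplied by the trace of the ordered product of the matrix factors. The forms (3.4) are of this kind.

**Theorem 4.2.**

*(a) Let $d\ge4$ be even. There is a cyclic $(d-2)$-cocycle on $\mathcal A$ for which the form $\Omega=\delta\Theta$ of Theorem 3.1 is odd, is not $Q$-exact, and has $c_s(\Omega)\ne0$ for all $s\ge1$.*

*(b) Let $d\ge5$ be odd, and let $Q$ be any deformation of $Q_0$ by higher orders in $C$. Every single-trace $Q$-invariant two-form $\Omega=O(C)$ of grade $d-1$ has $c_s(\Omega)=0$ for all $s$.*

Part (a) relies on the following result, proved in Appendix B.

**Proposition 4.3.** *For even $n=d-2\ge2$ there is an odd $\mathbb C[[u]]$-linear cyclic $n$-cocycle $\psi$ on $\mathcal A$ such that $\partial_u\psi(\varpi,\dots,\varpi)|_{u=0}$ has non-zero class in $H^{n+1}(\mathfrak l)$.*

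**Even dimensions: proof of (a).** Take this $\psi$. The construction of Section 3 commutes with $r$, so $\Omega$ is odd.

For even $d$, the reflection acts on $\mathfrak g$ and $\mathfrak{hs}$ as the element $-(r\oplus1)$ of the connected group $SO(d+1)$. Therefore

$$H^\bullet(\mathfrak g)\ \text{ and }\ H^\bullet(\mathfrak g,(S^2\mathfrak{hs})^*)\ \text{ contain no odd classes.}\tag{4.3}$$

*Spin one.* Consider the odd cocycle $\alpha(C)=\psi_0(C,\omega_0,\dots,\omega_0)$ with values in $M^*$. Since $K_1=\mathbb C$, Lemma 4.1 shows that $\alpha$ is cohomologous to $c\,\alpha_1$ for some number $c$, where

$$\alpha_1(C)=\epsilon_{v_1\cdots v_nab}\,h^{v_1}\cdots h^{v_n}C^{ab}.$$

We claim that $c\ne0$. By (4.1),

$$\omega_0*\omega_0=Q_0\omega_0+u\phi,\qquad \phi=-\tfrac12h^ah^bL_{ab}k,$$

and $\phi$ is a two-cocycle of $\mathfrak g$ with values in $M$. Put $\Xi=\psi(\omega_0,\dots,\omega_0)$. Cyclicity gives $Q_0\Xi=(n+1)\psi(Q_0\omega_0,\omega_0,\dots,\omega_0)$. The cocycle condition gives $\psi(\omega_0*\omega_0,\omega_0,\dots,\omega_0)=0$. At first order in $u$ these combine to

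$$Q_0\Xi'=-(n+1)\,\alpha(\phi),\qquad \Xi'=\partial_u\Xi|_{u=0}.$$

Suppose $c=0$, so that $\alpha=Q_0\beta$ with $\beta$ odd. Then $\Xi'+(n+1)\beta(\phi)$ is an odd cocycle of $\mathfrak g$, and it is exact by (4.3). Setting $h=0$ kills $\phi$, so the restriction of $\Xi'$ to $\mathfrak l$ is exact. This contradicts Proposition 4.3.

*All spins.* By (3.5), the class of the $\delta C\,\delta\omega$ term is that of $(n+1)\,c\,\alpha_1(\delta C\star\delta\omega)$. This cochain is odd and $\mathfrak l$-basic, so on $M_s\otimes K_s$ it is a multiple of $\Omega_s$. It remains to see that it does not vanish there.

The component $C^{ab}$ is a non-zero multiple of $\mathrm{tr}(Ck\star L^{ab})$. Let $L_\pm\in\mathfrak l$ be the root vectors of weights $\pm(1,1,0,\dots)$. Take $L_-^sk\in M_s$ and $L_+^{s-1}\in K_s$. The $L_+$-component of their product, in the sense just described, is proportional to $\mathrm{tr}(L_-^s\star L_+^s)$. This is non-zero by fact 3, because $L_\pm^s$ are the highest and lowest weight vectors of $K_{s+1}$. Hence $c_s\neq0$.

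*Non-triviality.* Suppose $\Omega=Q\Psi$; we may take $\Psi$ odd. On $AdS_d$ we have $Q=Q_0+Q_1$, where $Q_1$ replaces one $\delta\omega$ with $\pm\phi\star\delta C$. Expand $\Psi=\Psi_0+\Psi_1+\Psi_2$ by degree in $\delta C$. Then $Q_0\Psi_0=0$, so $\Psi_0=Q_0\Lambda$ by (4.3). The $\delta C\,\delta\omega$ part of $\Omega$ is then $Q_0(\Psi_1-Q_1\Lambda)$, which contradicts $c_s\ne0$. ∎

**Odd dimensions: proof of (b).** The part $\Omega^{(1)}$ of $\Omega$ linear in $C$ is $Q_0$-closed. Introduce an odd variable $\vartheta$ and put $B=\mathfrak{hs}\otimes\mathbb C[\vartheta]$. Combine the coordinates and their differentials into $\omega+\vartheta\,\delta\omega\in B$ and $C+\vartheta\,\delta C\in Bk$.

A single-trace form linear in $C$ has exactly one argument in $Bk$, which can be rotated to the first place. This identifies such forms with linear functionals on the Hochschild chains $kB\otimes B^{\otimes m}$. For large $N$ the traces of distinct cyclic words are independent, so $Q_0$ becomes the transpose of the Hochschild boundary $b$.

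The automorphism $\pi$ is homotopic to the identity on this complex. This is the paracyclic identity of Getzler and Jones [19], which we recall. Up to Koszul signs, let

$$\mathsf t(a_0,\dots,a_m)=(-1)^m(\pi a_m,a_0,\dots,a_{m-1}),\qquad \mathsf N=1+\mathsf t+\dots+\mathsf t^m.$$

Let $\mathsf s$ insert the unit in front, and let $b'$ be the bar differential. Then

$$b(1-\mathsf t)=(1-\mathsf t)b',\qquad b'\mathsf N=\mathsf Nb,\qquad b'\mathsf s+\mathsf sb'=1,\qquad \mathsf t^{m+1}=\pi .$$

Hence $\mathsf B=(1-\mathsf t)\,\mathsf s\,\mathsf N$ satisfies $b\mathsf B+\mathsf Bb=1-\pi$. It preserves the degree in $\vartheta$, which is the form degree. Consequently $\Omega^{(1)}-\pi^*\Omega^{(1)}$ is $Q_0$-exact.

For odd $d$, the element $-1\in O(d)$ differs from $r$ by an element of $SO(d)$, which acts trivially on the cohomology of $\mathfrak g$. Restricting to $AdS_d$, we conclude that the odd part of the class of $\Omega^{(1)}$ is zero. By Lemma 4.1 all $c_s$ vanish. ∎

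## 5 Final comments and discussion

Theorems 3.1 and 4.2 decide the proposal (1.1) in every dimension $d\ge4$, and they give the action to all orders whenever it exists.

**Odd dimensions.** Theorem 4.2(b) does not exclude all actions. It shows that a single-trace presymplectic form with the canonical free limit must contain a term independent of $C$, as in Chern–Simons theory. We have not constructed such a model. The theorem also says nothing about forms that exist only without Chan–Paton factors.

**Scope.** As in [1], the action is weak and formal. We make no claim about locality, reality conditions, or gauge invariance of the non-linear action. The presymplectic form of the scalar field first appears at order $C^2$. It is contained in (3.4), but we have not evaluated it. The Type-A cocycle comes from a cyclic cocycle on differential operators that is unique up to scale and coboundary; we specify it through an explicit Hochschild representative.

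## A Cohomology of the anti-de Sitter algebra

We prove Lemma 4.1. The cohomology is a product over pairs $(s',s)$ of the groups

$$H^\bullet(\mathfrak g,(M_{s'}\otimes K_s)^*)=\mathrm{Ext}^\bullet_{\mathfrak g}(M_{s'},K_s^*).$$

For $d\ge4$ the function $2(s-1)(s+d-3)$ is injective on $s\ge0$. The Casimir acts on Ext in the same way through either argument, so only $s'=s$ contributes.

An even $\mathfrak l$-basic $q$-cochain on $M_s\otimes K_s$ is a sum of metric contractions of a $q$-form with traceless tensors of types $[s+j,s]$ and $[s-1,m]$. Suppose that $a$ indices of the form are contracted with the first tensor and $b$ with the second. A two-row tensor admits at most two antisymmetric indices, so $a\le2$. The remaining indices of the two tensors are contracted with each other, which gives

$$j+(s-1-m)+b=a-2\le0 .$$

Every term on the left is non-negative. Hence $j=0$, $m=s-1$, $b=0$ and $q=a=2$. The contraction is then unique, since $[s,s]$ occurs once in $\Lambda^2\otimes[s-1,s-1]$.

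Odd basic cochains are Hodge duals of even ones. They therefore exist only in degree $d-2$, where they are spanned by $\Omega_s$. The differential commutes with $r$, so it vanishes on all basic cochains.

The Hochschild–Serre spectral sequence [20] for the reductive subalgebra $\mathfrak l$ has

$$E_2=H^\bullet(\mathfrak g,\mathfrak l;(M_s\otimes K_s)^*)\otimes H^\bullet(\mathfrak l).$$

For odd $d$ there are no odd classes in $H^\bullet(\mathfrak l)$. For even $d$ they start with the Pfaffian class in degree $d-1$. So in total degree at most $d-2$ the odd part of $E_2$ is spanned by $\Omega_s$ alone. No differential enters or leaves it, and the lemma follows. ∎

## B A cyclic cocycle on the sphere

We prove Proposition 4.3. Let $X=\{x^2=0,\ x^0=1\}$. This is the complexified sphere $S^n$, an affine open subset of the projective quadric $\mathcal Q=\{x^2=0\}$. Write $\mathcal D$ for the algebra of algebraic differential operators on $X$.

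**A representation of $\mathcal A$.** Put

$$\lambda_0=\tfrac12(u-n-1),\qquad \lambda_1=\lambda_0+1.$$

Let $\mathcal E=(x^0)^{\lambda_0}\,\mathbb C[x,1/x^0][[u]]$, with homogeneous components $\mathcal E_\lambda$. Let $\mathcal N$ be the module with basis $p^jv_0$, where $zv_0=0$ and $kv_0=v_0$. Put $v_1=pv_0$, so that $zv_1=-(1+u)v_0$.

The algebra $\mathcal A$ acts on the $\mathfrak s$-coinvariants of $\mathcal E\otimes\mathcal N$. The module $\mathcal N$ is freely generated by $p^2$ from $v_0$ and $v_1$. These vectors are killed by $z^2$, and $\frac12\{z,p\}v_i=-(\frac{1+u}2+i)v_i$. Thus $\mathcal N$ is a sum of two Verma modules, and the coinvariants are

$$\bigoplus_{i=0,1}\big(\mathcal E_{\lambda_i}/x^2\mathcal E_{\lambda_i-2}\big)\,v_i\simeq\mathcal O(X)^2[[u]].$$

Here $k=\mathrm{diag}(1,-1)$, the $L_{ab}$ act diagonally in the usual way, and

$$P_a(fv_0)=x_af\,v_1,\qquad P_a(fv_1)=\big((u-1)\partial_af-x_a\Box f\big)v_0 .$$

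All generators act by differential operators. We obtain a homomorphism $\jmath:\mathcal A\to\mathrm{Mat}_2(\mathcal D)[[u]]$.

**The cocycle on $\mathcal D$.** Wodzicki's theorem [21] states that $HH_q(\mathcal D)\simeq H^{2n-q}_{dR}(X)$. So $HH^q(\mathcal D,\mathcal D^*)$ vanishes for $q<n$ and is one-dimensional for $q=n$. Connes' exact sequence then gives

$$HC^n(\mathcal D)\simeq HH^n(\mathcal D,\mathcal D^*)\simeq\mathbb C.$$

To describe the generator we use the following results [15; 22, Sec. 2.1, Prop. 2.8 and Thm. 1.1]. The algebra $\mathbb C[[y_1,\dots,y_n]][\partial_y]$ has a normalized Hochschild $2n$-cocycle $\varphi$ with three properties:

- it is $GL_n$-invariant;
- it vanishes on shuffle insertions of operators $\sum a_{ij}y_i\partial_{y_j}+b$ with constant $a_{ij},b$;
- it equals $1$ on $1\otimes\partial_{y_1}\wedge y_1\wedge\dots\wedge\partial_{y_n}\wedge y_n$.

Choose a family of formal coordinates and trivializations of a line bundle, up to linear changes. Let $\theta$ be the associated flat connection and $\hat a$ the Taylor expansion of an operator $a$. Shuffling $2n-q$ copies of $\theta$ among $\hat a_1,\dots,\hat a_q$ defines $(2n-q)$-forms

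$$\chi_q(a_0,\dots,a_q)=\varphi\big(\hat a_0,\mathrm{sh}(\hat a_1,\dots,\hat a_q;\theta,\dots,\theta)\big),\qquad \mathrm d\chi_q=\pm\chi_{q-1}\circ b .$$

On a compact complex manifold, $\int\chi_0(1)$ is $(2\pi i)^n$ times the Euler characteristic of the bundle.

We apply this to homogeneous functions of degree $\lambda$ on the cone $x^2=0$. Let $v(y)$ be the standard stereographic parametrization of a section of the cone, and expand a function $f$ as $f(g\,v(y))$, with $g\in G=SO(d,\mathbb C)$. Then $\theta$ is the Maurer–Cartan form of $G$ in the representation spanned by

$$\partial_{y_i};\qquad y_i\partial_{y_j}-y_j\partial_{y_i},\quad y\cdot\partial_y-\lambda;\qquad Y_i=y^2\partial_{y_i}-2y_i(y\cdot\partial_y-\lambda).$$

These three groups have dilatation weights $-1$, $0$ and $1$. The forms $\chi_q^\lambda$ descend to the part of $G/G_0$ lying over $X$, where $G_0=\mathbb C^*\times SO(n)$ is the weight-zero subgroup. The space $G/G_0$ contains both the real sphere $S^n=SO(n+1)/SO(n)$ and $\mathcal Q$ as orbits of compact subgroups. By Stokes' theorem, $\int_{S^n}\chi^\lambda_n$ is a Hochschild $n$-cocycle on $\mathcal D$.

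Evaluate it on the cycles $f_0\otimes f_1\wedge\dots\wedge f_n$ made of functions. Since $\varphi$ is normalized, only terms of weight at least $1$ in $\hat f_1,\dots,\hat f_n$ contribute. The total weight must be zero. This selects the constant term of $\hat f_0$, the linear terms of the other $\hat f_i$, and the weight $-1$ part of each $\theta$. The value is therefore

$$\kappa\int_{S^n}f_0\,\mathrm df_1\cdots\mathrm df_n,\tag{B.1}$$

with $\kappa\ne0$ independent of $\lambda$. As $HH^n$ is one-dimensional, the class of the cocycle is non-zero and independent of $\lambda$. Let $\psi^X$ be a cyclic representative of it.

**Restriction to the Lorentz algebra.** The algebra $\mathfrak l$ acts on functions of degree $\lambda$ by operators $\ell_\lambda=\ell_0+\lambda\,\mathsf f\in\mathcal D$. Here $\mathsf f$ is a one-cocycle with values in $\mathcal O(X)$, with $\mathsf f(L_{ij})=0$ and $\mathsf f(L_{0i})=\pm x_i$. Consider the Lie algebra cocycle

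$$\Xi_\lambda=\psi^X(\ell_\lambda,\dots,\ell_\lambda),\qquad \partial_\lambda\Xi_\lambda=(n+1)\,\psi^X(\mathsf f,\ell_\lambda,\dots,\ell_\lambda).$$

The class of the last expression depends only on the Hochschild class of $\psi^X$, so we may compute it with $\int_{S^n}\chi_n^\lambda$. For $\zeta\in\mathfrak l$, the Taylor expansion of $\ell_\lambda(\zeta)$ is $\pm i_\zeta\theta$. Hence

$$\chi^\lambda_n\big(f\otimes\ell_\lambda(\zeta_1)\wedge\dots\wedge\ell_\lambda(\zeta_n)\big)=\pm\, i_{\zeta_1}\cdots i_{\zeta_n}\chi_0^\lambda(f).\tag{B.2}$$

The top form $\chi_0^\lambda(f)$ contains each $\partial_{y_i}$ and each $Y_i$ once. Their total weight is zero, so only the constant term of $\hat f$ contributes. Thus

$$\chi_0^\lambda(f)=c(\lambda)\,f\,\mu,$$

where $\mu$ is a fixed invariant volume form on $G/G_0$ and $c(\lambda)$ is a polynomial.

For integer $\lambda$, the form $\chi_0^\lambda(1)$ extends to all of $G/G_0$ and may be integrated over $\mathcal Q$. Therefore $c(\lambda)$ is a non-zero constant times the Hilbert polynomial of the quadric,

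$$e(\lambda)=\binom{\lambda+n+1}{n+1}-\binom{\lambda+n-1}{n+1}=\frac{2\lambda+n}{n!}\prod_{j=1}^{n-1}(\lambda+j).$$

By (B.2) there is a class $\Gamma\in H^{n+1}(\mathfrak l)$, independent of $\lambda$, such that

$$\partial_\lambda[\Xi_\lambda]=e(\lambda)\,\Gamma .\tag{B.3}$$

Comparing coefficients of $\lambda^n$ shows that $\Gamma$ is a non-zero multiple of $[\psi^X(\mathsf f,\dots,\mathsf f)]$. By (B.1), this is a non-zero multiple of the class of

$$\epsilon_{i_0\cdots i_n}\varpi^{0i_0}\cdots\varpi^{0i_n}.$$

This cochain is the volume form of $SO(d)/SO(d-1)$ pulled back to $SO(d)$. For even $d$ it represents the Pfaffian generator of $H^{d-1}(\mathfrak l)$. Hence $\Gamma$ is odd and non-zero.

**Conclusion of the proof.** Combine $\psi^X$ with the trace on $\mathrm{Mat}_2$, pull it back by $\jmath$, and let $\psi$ be the odd part of the result. On $\mathfrak l$ we have $\jmath=\mathrm{diag}(\ell_{\lambda_0},\ell_{\lambda_1})$, and $\partial_u\lambda_i=\frac12$. Passing to the odd part does not affect $\Gamma$. So (B.3) gives

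$$\big[\partial_u\psi(\varpi,\dots,\varpi)\big]_{u=0}=\tfrac12\Big(e\big(\tfrac{-1-n}2\big)+e\big(\tfrac{1-n}2\big)\Big)\Gamma=e\big(\tfrac{1-n}2\big)\,\Gamma ,$$

where we used $e(-n-\lambda)=e(\lambda)$ for even $n$. All roots of $e$ are integers, and $\frac{1-n}2$ is not. The class is therefore non-zero. ∎
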